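\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OS}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Skewed Anosov flows become Reeb-Anosov after a deformation near finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Marty's theorem that a skewed $\RR$-covered Anosov flow on a closed 3-manifold is orbit equivalent to a Reeb-Anosov flow. We start from any smooth volume preserving model of the flow, which exists by a theorem of Asaoka. Near finitely many periodic orbits, we accelerate the flow in the direction of these orbits. The flow remains Anosov however strong the acceleration is, and for a strong one the contact form is given by a direct formula.
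\end{abstract}

\section*{Introduction}

The geodesic flow of a closed hyperbolic surface is both an Anosov flow and the Reeb flow of a contact form. The surgeries of Foulon and Hasselblatt \cite{FoH} show that such Reeb-Anosov flows exist on many other 3-manifolds. Whether an Anosov flow has a Reeb-Anosov model can be read on its orbit space, a bi-foliated plane studied by Barbot and Fenley \cite{Bar95a,Fen}. Barbot \cite{Bar01} showed that the orbit space of a Reeb-Anosov flow is a diagonal strip, that is, the flow is $\RR$-covered and skewed. The converse was conjectured by Barbot and Barthelm\'e and proved by Marty.

\begin{maintheorem}[Marty \cite{Mar}]\label{thmA}
On a closed oriented 3-manifold, every $\RR$-covered and positively skewed Anosov flow is orbit equivalent to a smooth Anosov flow which is the Reeb flow of a contact form $\alpha$ with $\alpha\wedge d\alpha>0$.
\end{maintheorem}

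The invariant foliations are not assumed orientable. We refer to \cite{BM,Bart} for the role of this theorem in the classification of Anosov flows. The purpose of this paper is to give a short proof of it. Asaoka \cite{Asa} showed that every transitive Anosov flow in dimension~3, skewed or not, has a smooth volume preserving model. We show that in the skewed case any such model can be made Reeb by a local change.

\begin{maintheorem}\label{thmB}
Let $X$ be a smooth, positively skewed Anosov vector field on a closed oriented 3-manifold, preserving a smooth positive volume form $V$. There is a finite union $\Delta$ of periodic orbits such that, for every neighborhood $U$ of $\Delta$, some smooth 1-form $\alpha$ satisfies:
\begin{itemize}
\item $\alpha\wedge d\alpha>0$ everywhere, and $d\alpha=\iota_XV$ outside $U$,
\item the Reeb flow of $\alpha$ is Anosov, and is orbit equivalent to the flow of $X$ by a homeomorphism homotopic to the identity.
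\end{itemize}
\end{maintheorem}

\paragraph{Strategy.}
After a time change and a small perturbation, each orbit $\gamma\subset\Delta$ has a tubular neighborhood where
\[
X=\partial_t-\lambda x\,\partial_x+\lambda y\,\partial_y,\qquad V=dx\wedge dy\wedge dt .
\]
Let $Z_\gamma=f\,\partial_t$, where $f$ is a bump function which decreases with the distance to $\gamma$. The 2-form $\tau_\gamma=\iota_{Z_\gamma}V$ is closed and is dual to a multiple of $\gamma$. The proof rests on two facts.
\begin{enumerate}
\item The vector field $X+\sum_\gamma c_\gamma Z_\gamma$ is Anosov for \emph{all} $c_\gamma\geq0$ (Proposition~\ref{propAcceleration}). By structural stability it is orbit equivalent to $X$.
\item If $X$ is positively skewed, there is a 1-form $\sigma$, positive on $X$ and on the vector fields $\partial_t$, with $d\sigma=\sum_\gamma n_\gamma\tau_\gamma$ and all $n_\gamma>0$ (Proposition~\ref{propSigma}).
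\end{enumerate}
We take $\Delta$ large enough to have $\iota_XV=d\beta+\sum_\gamma k_\gamma\tau_\gamma$ for a 1-form $\beta$ and real numbers $k_\gamma$. The contact form is then $\alpha=\beta+K\sigma$, for any large constant $K$.

\paragraph{Earlier work.}
To our knowledge, the only previous proof of Theorem~\ref{thmA} is the one in \cite{Mar}. Marty builds a continuous linking pairing on null-homologous invariant measures, a Birkhoff section with connected boundary, and a null-homologous Gibbs measure with positive linking numbers. He then goes through Asaoka's construction again, to smooth that measure while controlling its homology class and its linking numbers, and concludes with a criterion of McDuff \cite{McD}. None of these steps is needed here, because we obtain exactness and positivity after the smoothing and do not have to carry them through it. Asaoka's theorem, whose proof does use Gibbs measures, is applied only as stated. Apart from it, we rely on classical hyperbolic dynamics and on the basic properties of the orbit space. We do not recover Marty's results on linking numbers or on connected boundaries.

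Several ideas below are borrowed. Up to a time change, our acceleration is the slow-down of a saddle introduced by Katok \cite{Kat}, who observed that it preserves a pair of cones. We express this with quadratic forms, as in \cite{Lew,Woj,FoH}. The annulus of Lemma~\ref{lemAnnulus} is Barbot's \cite{Bar95b}. Covering a skewed flow by finitely many such annuli is how Asaoka, Bonatti and Marty \cite{ABM} obtain positive Birkhoff sections. We prove what we need of these two constructions, and we add closed 1-forms where they desingularize surfaces. Finally, the formula for $\alpha$ is modeled on the construction of Thurston and Winkelnkemper \cite{TW}. What is new is the observation that this last construction can be arranged to change the flow exactly by Katok's deformation, so that hyperbolicity is never lost.

\tableofcontents

\section{Preliminary}

We fix the conventions and state the results used without proof. Throughout, $M$ is a closed, connected, oriented 3-manifold, and smooth means $C^\infty$.

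\subsection{Anosov flows}

A flow $\phi$ generated by a non-singular vector field $X$ is \emph{Anosov} if there is a continuous invariant splitting $TM=E^s\oplus\RR X\oplus E^u$ into line bundles, with $E^s$ uniformly exponentially contracted in the future and $E^u$ in the past. An \emph{orbit equivalence} is an orientation preserving homeomorphism which sends oriented orbits to oriented orbits. We write $X\simeq Y$ when the flows of two vector fields on $M$ are orbit equivalent by a homeomorphism homotopic to the identity. The following facts are classical, see \cite{FiH}.
\begin{itemize}
\item The product of an Anosov vector field with a smooth positive function is Anosov.
\item (Structural stability.) A vector field $C^1$-close to an Anosov vector field is Anosov, and is orbit equivalent to it by a homeomorphism close to the identity. Hence $X_0\simeq X_1$ for any $C^1$-continuous path $(X_s)$ of Anosov vector fields.
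\item If an Anosov flow is transitive, its periodic orbits are dense. Moreover (Liv\v{s}ic's theorem), a smooth function with zero integral on every periodic orbit is the derivative along the flow of a continuous function.
\end{itemize}

\begin{theorem}[Asaoka {\cite[Main Theorem]{Asa}}]\label{thmAsaoka}
A transitive Anosov flow on a closed 3-manifold is orbit equivalent to a smooth Anosov flow which preserves a smooth volume form.
\end{theorem}

The initial flow may be merely $C^1$. Such a flow is $C^1$-conjugate to one with a $C^1$ generator \cite{Har}, and so is orbit equivalent to a smooth Anosov flow by structural stability.

Let $X$ be a smooth non-singular vector field, and let $\Phi_t$ be the linear flow induced by $d\phi_t$ on $TM/\RR X$. A \emph{Lyapunov form} for $X$ is a smooth field $Q$ of quadratic forms of signature $(1,1)$ on $TM/\RR X$ whose derivative $\dot Q(v)=\frac{d}{dt}\big|_{t=0}Q(\Phi_tv)$ is positive definite. We use the cone criterion in the following standard form.

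\begin{lemma}[See {\cite[Section 5]{Woj}}]\label{lemCone}
A smooth non-singular vector field on $M$ with a Lyapunov form is Anosov. Conversely, a smooth Anosov vector field has a Lyapunov form which is negative on $E^s$ and positive on $E^u$.
\end{lemma}

For the converse one takes $Q(v)=\int_0^T(|\Phi_tv|^2-|\Phi_{-t}v|^2)\,dt$ with $T$ large, for which $\dot Q(v)=|\Phi_Tv|^2+|\Phi_{-T}v|^2-2|v|^2$.

\subsection{Orbit space}\label{secOrbit}

The \emph{orbit space} $\OS$ of an Anosov flow is the set of orbits of its lift to the universal cover $\wt M$. We recall its basic properties from \cite{Bar95a,Fen}. It is a plane, and $\wt M\to\OS$ is a principal $\RR$-bundle, smooth if the flow is smooth. The weak stable and unstable foliations project to two transverse foliations of $\OS$, each preserved by $\pi_1(M)$. A point $\xi\in\OS$ is fixed by some $g\neq1$ in $\pi_1(M)$ if and only if it is a lift of a periodic orbit, and we then call $\xi$ \emph{periodic}. In that case $g$ contracts one of the two leaves through $\xi$ to the point $\xi$, and $g^{-1}$ contracts the other one.

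We orient $\OS$ so that its orientation, followed by the direction of the flow, gives the orientation of $\wt M$. The flow is \emph{$\RR$-covered and positively skewed}, or \emph{positively skewed} for short, if there is an orientation preserving homeomorphism
\[
\OS\cong\{(a,b)\in\RR^2,\ |a-b|<1\}
\]
which makes the stable leaves horizontal and the unstable leaves vertical. This is the convention of \cite{Mar}. Such a flow is transitive \cite[Th\'eor\`eme 2.5]{Bar95a}.

Assume that the flow is positively skewed. The \emph{lozenge} of a point $\xi_1=(a,b)$ is the open rectangle
\[
L(\xi_1)=(a,b+1)\times(b,a+1)\subset\OS .
\]
Its \emph{corners} are $\xi_1$ and $\xi_2=(b+1,a+1)$. It fills the upper right quadrant at $\xi_1$ and the lower left quadrant at $\xi_2$. The lozenge is called \emph{periodic} if $\xi_1$ is. In that case, let $g$ be the square of a generator of the stabilizer of $\xi_1$. It acts on the strip as a product of two increasing homeomorphisms of $\RR$, and it preserves the half-leaves of $\xi_1$. So it preserves both intervals above and fixes $\xi_2$, which is therefore periodic too.

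\begin{definition}
A \emph{covering family} is a finite family of periodic lozenges such that every orbit in $M$ has a lift in one of them. Its \emph{boundary} is the union $\Delta\subset M$ of the periodic orbits given by all their corners.
\end{definition}

An orbit equivalence induces an equivariant homeomorphism between the orbit spaces, preserving the orientation and both foliations. So all these notions are invariant under orbit equivalence.

\begin{lemma}\label{lemFamily}
Let $X$ and $V$ be as in Theorem~\ref{thmB}. There is a covering family, with boundary $\Delta$, such that the closed form $\iota_XV$ is Poincar\'e dual to a real linear combination of the orbits in $\Delta$.
\end{lemma}

\begin{proof}
A given point of $\OS$ lies in $L(\xi)$ for every $\xi$ slightly below it and to its left, and we can take $\xi$ periodic by density. The orbits with a lift in a given lozenge form an open subset of $M$. So a covering family exists by compactness.

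Let $\beta$ be a closed 1-form with zero integral on all periodic orbits. Liv\v{s}ic's theorem gives $\int_M\beta\wedge\iota_XV=\int_M\beta(X)V=0$. By linear duality, the Poincar\'e dual of $\iota_XV$ is a linear combination of finitely many periodic orbits. We add to the family the lozenge of one lift of each of them.
\end{proof}

\subsection{Reeb flows}

A 1-form $\alpha$ is a \emph{contact form} if $\alpha\wedge d\alpha$ does not vanish. Its \emph{Reeb vector field} $R$ is defined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. Suppose that $V$ is a positive volume form and that $Y$ is a vector field with
\begin{equation}\label{eqReeb}
d\alpha=\iota_YV\qquad\text{and}\qquad\alpha(Y)>0 .
\end{equation}
Then $\alpha\wedge d\alpha=\alpha(Y)V>0$, and the Reeb vector field of $\alpha$ is $Y/\alpha(Y)$.

\section{Deformation near periodic orbits}

We first make the flow linear near some periodic orbits, and then accelerate it there. The flow need not be skewed in this section. We fix once and for all a smooth non-increasing function $\kappa\colon[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$.

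\subsection{Linear tubes}

A \emph{tube} around a periodic orbit $\gamma$ is a neighborhood with coordinates
\[
(D\times\RR)\big/\big((z,t+\ell)\sim(\nu z,t)\big),\qquad\gamma=\{z=0\},
\]
where $D\subset\RR^2$ is a disc centered at $0$, $\ell>0$ and $\nu=\pm1$. The sign $\nu=-1$ accounts for non-orientable leaves. We write $z=(x,y)=(r\cos\theta,r\sin\theta)$. For both signs, $r$, $\partial_t$, $dt$ and $dx\wedge dy$ are well defined on the tube, and so is $d\theta$ outside $\gamma$.

A pair $(X,V)$ is \emph{linear near} a finite union $\Delta$ of periodic orbits if these orbits have disjoint tubes in which
\begin{equation}\label{eqLinear}
X=\partial_t-\lambda x\,\partial_x+\lambda y\,\partial_y,\qquad V=dx\wedge dy\wedge dt,
\end{equation}
with a constant $\lambda>0$ depending on the tube. In such a tube we have
\begin{equation}\label{eqPolar}
dr(X)=-\lambda r\cos2\theta,\qquad d\theta(X)=\lambda\sin2\theta .
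\end{equation}

\begin{lemma}\label{lemLinear}
Let $X$ be a smooth Anosov vector field preserving a smooth positive volume form $V$, and let $U$ be a neighborhood of a finite union $\Delta$ of periodic orbits. There is another such pair $(X',V')$, linear near $\Delta$ and equal to $(X,V)$ outside $U$, such that:
\begin{itemize}
\item $\iota_{X'}V'$ and $\iota_XV$ are cohomologous,
\item $X\simeq X'$, by an orbit equivalence which preserves each orbit in $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We work near one orbit $\gamma\subset\Delta$, of period $\ell$. The form $\omega=\iota_XV$ is closed and invariant. So the eigenvalues of $d\phi_\ell$ on $E^s$ and $E^u$ at $\gamma(0)$ are $\nu e^{-\lambda\ell}$ and $\nu e^{\lambda\ell}$, for some $\lambda>0$ and $\nu=\pm1$. Take eigenvectors $v_s,v_u$ with $\omega(v_s,v_u)=1$. For any Riemannian metric, the map
\[
(x,y,t)\mapsto\exp_{\gamma(t)}\big(d\phi_t(xe^{\lambda t}v_s+ye^{-\lambda t}v_u)\big)
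\]
defines a tube. In it, the linearized flow transverse to $\gamma$ is $\dot x=-\lambda x$, $\dot y=\lambda y$.

On the discs where $t$ is constant, $\omega$ restricts to $\rho\,dx\wedge dy$, with $\rho=1$ on $\gamma$. Replace the coordinate $x$ by $\int_0^x\rho(s,y,t)\,ds$. This change respects the identification defining the tube, is tangent to the identity along $\gamma$, and makes $\rho$ equal to $1$. Now $\omega-dx\wedge dy$ is closed and vanishes on the discs, so
\[
\omega=dx\wedge dy+dt\wedge dH
\]
for a unique smooth function $H$ vanishing on $\gamma$. Replace $(X,V)$ by $(kX,V/k)$, where $k>0$ equals $1/dt(X)$ near $\gamma$ and $1$ outside a thin tube in $U$. This does not change $\omega$, and near $\gamma$ we obtain
\[
V=dt\wedge\omega=dx\wedge dy\wedge dt,\qquad X=\partial_t-(\partial_yH)\,\partial_x+(\partial_xH)\,\partial_y .
\]

Comparing with the linearized flow gives $H=\lambda xy+G$ with $G=O(r^3)$. The function $G_\delta=\kappa(r/\delta)G$ has $C^2$ norm $O(\delta)$. Replacing $H$ by $H-G_\delta$ therefore gives a vector field $X'$ which satisfies \eqref{eqLinear} near $\gamma$, and which tends to $X$ in the $C^1$ topology as $\delta\to0$. Since $\iota_{X'}V=\omega+d(G_\delta\,dt)$, it preserves $V$ and the cohomology class is unchanged. For small $\delta$, structural stability gives an orbit equivalence from $X'$ to $X$ close to the identity. It sends $\gamma$ to an orbit of $X$ which stays close to $\gamma$, and by hyperbolicity that orbit is $\gamma$.
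\end{proof}

\subsection{Acceleration}\label{secAcceleration}

Suppose that $X$ is smooth and Anosov, and that $(X,V)$ is linear near $\Delta$. For $\epsilon>0$ smaller than the radii of the tubes, set
\[
f(r)=\frac{C\,\kappa(r/\epsilon)}{r^2+\delta^2},\qquad\chi(r)=\int_0^rsf(s)\,ds,
\]
where $C>0$ is chosen so that $\chi(r)=1$ for $r\geq\epsilon$. Since $\int_0^1ds/s$ diverges, $C$ tends to $0$ with $\delta$. We fix $\delta>0$ such that $C\leq\epsilon$, and call $(f,\chi)$ the \emph{profile of size $\epsilon$}.

Both $f$ and $\chi$ are smooth functions on the tubes, $f$ is non-increasing in $r$, and $0\leq\chi\leq1$. From \eqref{eqPolar} we get
\begin{equation}\label{eqSlow}
|d\chi(X)|\leq\lambda r^2f(r)\leq\lambda\epsilon .
\end{equation}
Near $r=0$ we have $\chi=\frac C2\log(1+r^2/\delta^2)$, so the form $\chi\,d\theta=\frac{\chi}{r^2}(x\,dy-y\,dx)$ is smooth. For $\gamma\subset\Delta$, we define on the tube of $\gamma$
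\begin{equation}\label{eqTau}
Z_\gamma=f\,\partial_t,\qquad\tau_\gamma=\iota_{Z_\gamma}V=f\,dx\wedge dy=d(\chi\,d\theta),
\end{equation}
and we extend $Z_\gamma$ and $\tau_\gamma$ by zero. The form $\tau_\gamma$ is closed and has integral $2\pi$ on each transverse disc of the tube. So it is Poincar\'e dual to $2\pi[\gamma]$.

\begin{proposition}\label{propAcceleration}
If $\epsilon$ is small enough, then for all numbers $c_\gamma\geq0$ the vector field $Y=X+\sum_\gamma c_\gamma Z_\gamma$ is Anosov, and $Y\simeq X$.
\end{proposition}

\begin{proof}
In the tubes, we identify the normal bundle of any vector field transverse to the discs with $\ker dt$. Let $J(x,y)=(-x,y)$ and $Q_1(v)=\langle Jv,v\rangle$, so that $X=\partial_t+\lambda Jz$. The form $Q_1$ is well defined for both values of $\nu$, and its derivative along $X$ is $2\lambda|v|^2$.

We first find a Lyapunov form for $X$ which equals $Q_1$ near $\Delta$. Let $Q_0$ be given by Lemma~\ref{lemCone}. On thin enough closed tubes, $Q_0$ and $Q_1$ are both negative on $\partial_x$ and positive on $\partial_y$, so their convex combinations have signature $(1,1)$. Take an auxiliary profile $(f_1,\chi_1)$ of small size $\epsilon_1$. The function $\zeta=\kappa\circ\chi_1$ equals $1$ near $\Delta$ and $0$ for $r\geq\epsilon_1$. The form $Q=(1-\zeta)Q_0+\zeta Q_1$ is defined on all of $M$ and satisfies
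\[
\dot Q=(1-\zeta)\dot Q_0+\zeta\dot Q_1+d\zeta(X)\,(Q_1-Q_0).
\]
The sum of the first two terms is positive definite, uniformly in $\epsilon_1$, and the last term is $O(\epsilon_1)$ by \eqref{eqSlow}. We fix $\epsilon_1$ so small that $Q$ is a Lyapunov form for $X$.

Now take any $\epsilon$ such that $Q=Q_1$ on $\{r<2\epsilon\}$. Let $\psi$ equal $1/(1+c_\gamma f)$ on the tube of $\gamma$, and $1$ outside the tubes. We claim that $Q$ is a Lyapunov form for $\psi Y$. Outside $\{r\leq\epsilon\}$ this is clear, since $\psi Y=X$ there. On $\{r<2\epsilon\}$ we have
\[
\psi Y=\partial_t+\lambda\psi(r)Jz,\qquad\psi>0,\qquad\psi'\geq0 .
\]
The linearized flow on $\ker dt$ is $\dot v=\lambda\psi Jv+\lambda\,d\psi(v)Jz$, with $d\psi(v)=\psi'(r)\langle z,v\rangle/r$. As $J$ is a symmetric isometry, the derivative of $Q$ along $\psi Y$ is
\[
2\langle Jv,\dot v\rangle=2\lambda\Big(\psi(r)\,|v|^2+\frac{\psi'(r)}{r}\,\langle z,v\rangle^2\Big),
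\]
where the last term is zero at $z=0$. This is positive definite, which proves the claim.

By Lemma~\ref{lemCone}, $\psi Y$ is Anosov, and so is $Y$. The same holds with the coefficients $sc_\gamma$ for all $s\in[0,1]$. Structural stability along this path gives $Y\simeq X$.
\end{proof}

\section{Positive 1-forms}

In this section $X$ is smooth and positively skewed, $\Delta$ is the boundary of a covering family, and $(X,V)$ is linear near $\Delta$ for a positive volume form $V$. Each lozenge of the family gives a transverse annulus. We thicken these annuli into closed 1-forms, add the forms, and smooth the sum along $\Delta$.

\subsection{Birkhoff annuli}

Let $L$ be a lozenge of the family, with corners $\xi_1,\xi_2$, and let $g$ be as in Section~\ref{secOrbit}. In the cover $\wh M=\wt M/\langle g\rangle$, the corners give two distinct closed orbits $\wh\gamma_1,\wh\gamma_2$. The orbits in $L$ form an open set $W\subset\wh M$ disjoint from them. The linear tubes lift to tubes around $\wh\gamma_1$ and $\wh\gamma_2$, for which $\nu=1$ because $g$ preserves the half-leaves of both corners.

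Near its center, the disc $\{t=0\}$ of the tube of $\wh\gamma_j$ is an orientation preserving chart of $\OS$ at $\xi_j$, in which the $x$-axis is stable and the $y$-axis is unstable. So the upper right and lower left quadrants at $\xi_j$ are the two quadrants where $xy>0$. This is where we use that the flow is \emph{positively} skewed. Changing $z$ to $-z$ if needed, we assume that $L$ corresponds to $\{x>0,\,y>0\}$ in both lifted tubes.

\begin{lemma}[After Barbot \cite{Bar95b}]\label{lemAnnulus}
There is a smooth surface $\Sigma\subset W$ which meets every orbit of $W$ exactly once and transversally, such that $\Sigma\cup\wh\gamma_1\cup\wh\gamma_2$ is compact and $\Sigma$ coincides with $\{x=y>0\}$ near each $\wh\gamma_j$.
\end{lemma}

\begin{proof}
We look for a section of the principal $\RR$-bundle $W\to A=L/\langle g\rangle$. The element $g$ moves the two factors of $L$ in opposite directions, without fixed points. After increasing reparametrizations of the factors, $L$ becomes $\RR^2$ and $g$ becomes the translation by $\pm(1,-1)$. So $A$ is an open annulus, and the sum of the two coordinates is a proper continuous function $h\colon A\to\RR$. We also view $h$ as a function on $L$ and on $W$. On $L$, it tends to $-\infty$ at $\xi_1$ and to $+\infty$ at $\xi_2$.

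Consider the half-open annulus $S=\{x=y>0,\ r\leq r_0\}$ in the tube of $\wh\gamma_1$. It is transverse to the flow by \eqref{eqPolar}. A point of $S$ flows in bounded time to a point of the quadrant $\{t=0,\,x>0,\,y>0\}$, at distance $O(r)$ from the center. Hence, for $r_0$ small, $S$ lies in $W$, and $h\to-\infty$ uniformly on $S$ as $r\to0$.

Take $R>0$ with $h>-R$ on the boundary circle $\{r=r_0\}$ of $S$. The projection
\[
S\cap\{h<-R\}\longrightarrow A\cap\{h<-R\}
\]
is then a proper local diffeomorphism, and so a covering map. One component of the source contains all the circles of $S$ on which $r$ is a small constant. These circles represent $g^{\pm1}$, which generates the fundamental group of the target. So this component is mapped diffeomorphically, and it defines a section over $\{h<-R\}$.

Increasing $R$ if needed, we get in the same way a section over $\{h>R\}$ from the tube of $\wh\gamma_2$. The fibers are affine lines, so a partition of unity gives a smooth global section which agrees with these two on $\{|h|\geq R+1\}$. Its image $\Sigma$ is the union of a compact subset of $W$ and of the two annuli $\{x=y>0,\ r<r_1\}$, for some $r_1>0$. The lemma follows.
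\end{proof}

\subsection{A closed form outside $\Delta$}

\begin{lemma}\label{lemClosed}
There is a smooth closed 1-form $\eta$ on $M\setminus\Delta$ with $\eta(X)>0$, which can be written near each orbit $\gamma\subset\Delta$ as
\[
\eta=\eta_\gamma+w_\gamma(\theta)\,d\theta,
\]
where:
\begin{itemize}
\item $\eta_\gamma$ is a smooth closed form on a neighborhood of $\gamma$, with $\eta_\gamma(X)>0$ on $\gamma$,
\item $w_\gamma$ is smooth, non-negative and not identically zero, and it vanishes where $\sin2\theta\leq0$. It is $\pi$-periodic if $\nu=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For each lozenge of the family, take $\Sigma\subset W\subset\wh M$ as above. Let $s\colon W\to\RR$ be the flow time from $\Sigma$, so that $ds(X)=1$. The images in $M$ of the sets $W$ cover $M$. By compactness, there is $T>0$ such that the images of the sets $\{|s|<T\}$ already cover $M$. Take a smooth function $B\geq0$ on $\RR$, positive on $[-T,T]$ and supported in $[-2T,2T]$.

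For one lozenge, consider the closed form $\wh\eta=B(s)\,ds$ on $W$. Pushing $\Sigma\cup\wh\gamma_1\cup\wh\gamma_2$ along the flow for all times in $[-2T,2T]$ gives a compact subset of $W\cup\wh\gamma_1\cup\wh\gamma_2$, outside which $\wh\eta$ vanishes. So $\wh\eta$ extends by zero to a smooth closed form on $\wh M\setminus(\wh\gamma_1\cup\wh\gamma_2)$. It satisfies $\wh\eta(X)\geq0$, with strict inequality on $\{|s|<T\}$.

The orbit of a point close to $\wh\gamma_j$ stays, during the times $[-2T,2T]$, in the region where $\Sigma=\{x=y>0\}$. So near $\wh\gamma_j$ we can compute $\wh\eta$ in the linear model. It vanishes outside the quadrant $0<\theta<\pi/2$, and in this quadrant it equals $B(s)\,ds$ with
\[
s=\frac1{2\lambda}\log\frac yx=\frac1{2\lambda}\log\tan\theta .
\]
Thus $\wh\eta=w(\theta)\,d\theta$ near $\wh\gamma_j$, where $w\geq0$ is non-zero and has compact support in $(0,\pi/2)$.

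Push $\wh\eta$ forward to $M\setminus\Delta$ by summing over the sheets of $\wh M\to M$. As $\wh\eta$ vanishes outside a compact subset of $\wh M$, only finitely many sheets contribute over any small ball in $M$. Let $\eta$ be the sum of these forms over the covering family. It is closed, and $\eta(X)>0$ by the choice of $T$.

Finally, consider the components of the preimages of a thin tube around $\gamma\subset\Delta$, in all the covers $\wh M$. A component which contains a corner orbit $\wh\gamma_j$ covers the tube finitely many times, and each of its sheets contributes $w(\theta)\,d\theta$ or $w(\theta+\pi)\,d\theta$. There is at least one such component, by definition of $\Delta$. Their total contribution is a well-defined form $w_\gamma(\theta)\,d\theta$ on the tube minus $\gamma$, with the stated properties. On the other components $\wh\eta$ is smooth, and they contribute a smooth closed form $\eta_\gamma$. Every point of $\gamma$ has a lift in one of the sets $\{|s|<T\}$, and this lift is not on a corner orbit of that cover. Hence $\eta_\gamma(X)>0$ on $\gamma$.
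\end{proof}

\subsection{Smoothing along $\Delta$}

Let $n_\gamma>0$ be the mean value of $w_\gamma$. We use the profile $(f,\chi)$ of size $\epsilon$ and the forms $\tau_\gamma$ of Section~\ref{secAcceleration}.

\begin{proposition}\label{propSigma}
If $\epsilon$ is small enough, there is a smooth 1-form $\sigma$ on $M$ such that
\[
d\sigma=\sum_\gamma n_\gamma\tau_\gamma,\qquad\sigma(X)>0\ \text{ on }M,\qquad\sigma(\partial_t)>0\ \text{ on the tubes }\{r\leq\epsilon\}.
\]
\end{proposition}

\begin{proof}
We have $X=\partial_t$ on $\Delta$. So there are $m>0$ and tubes $N_\gamma$, independent of $\epsilon$, on which the decomposition of Lemma~\ref{lemClosed} holds, with $\eta_\gamma(X)\geq m$ and $\eta_\gamma(\partial_t)\geq m$. Write
\[
w_\gamma\,d\theta=n_\gamma\,d\theta+du_\gamma .
\]
The function $u_\gamma(\theta)$ has the same periodicity as $w_\gamma$, so it is well defined and bounded on $N_\gamma\setminus\gamma$. Take $\epsilon$ smaller than the radii of these tubes. Define $\sigma=\eta$ outside them, and on $N_\gamma$
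\begin{equation}\label{eqSigma}
\sigma=\eta_\gamma+n_\gamma\,\chi\,d\theta+d(\chi u_\gamma)=\eta_\gamma+\chi w_\gamma\,d\theta+u_\gamma\,d\chi .
\end{equation}
This agrees with $\eta$ for $r\geq\epsilon$. Since $\chi u_\gamma=O(r^2)$ and $d(\chi u_\gamma)=O(r)$, the function $\chi u_\gamma$ is $C^1$ on $N_\gamma$. So $\sigma$ is continuous on $M$ and smooth outside $\Delta$.

By \eqref{eqPolar} we have $w_\gamma\,d\theta(X)\geq0$. Together with \eqref{eqSlow}, this gives on $N_\gamma$
\[
\sigma(X)\geq m-\lambda\epsilon\sup|u_\gamma|,\qquad\sigma(\partial_t)=\eta_\gamma(\partial_t)\geq m .
\]
So both required inequalities hold when $\epsilon$ is small.

To make $\sigma$ smooth, replace $\chi u_\gamma$ in the first expression of \eqref{eqSigma} by the smooth function $(1-\kappa(r/\delta'))\chi u_\gamma$. It converges to $\chi u_\gamma$ in the $C^1$ topology as $\delta'\to0$, so the inequalities persist for small $\delta'$. The formula for $d\sigma$ follows from \eqref{eqTau}, as $\eta$ and $\eta_\gamma$ are closed.
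\end{proof}

\section{The contact form}

It remains to combine Propositions~\ref{propAcceleration} and~\ref{propSigma}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $\Delta$ from Lemma~\ref{lemFamily}, and let $U$ be a neighborhood of $\Delta$. By Lemma~\ref{lemLinear} we may assume that $(X,V)$ is linear near $\Delta$. After this change $\Delta$ is still the boundary of a covering family, the class of $\iota_XV$ is the same, and nothing is modified outside $U$.

Fix $\epsilon$ small enough for Propositions~\ref{propAcceleration} and~\ref{propSigma}, and such that the tubes $\{r\leq\epsilon\}$ lie in $U$. Since $\tau_\gamma$ is dual to $2\pi[\gamma]$, Lemma~\ref{lemFamily} gives real numbers $k_\gamma$ and a smooth 1-form $\beta$ with
\[
\iota_XV=d\beta+\sum_\gamma k_\gamma\tau_\gamma .
\]
Let $\sigma$ be given by Proposition~\ref{propSigma}. For $K>0$, set
\[
\alpha=\beta+K\sigma,\qquad c_\gamma=Kn_\gamma-k_\gamma,\qquad Y=X+\sum_\gamma c_\gamma Z_\gamma .
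\]
Then $d\alpha=\iota_XV+\sum_\gamma c_\gamma\tau_\gamma=\iota_YV$.

For $K$ large, all the $c_\gamma$ are positive. By compactness we also have $\alpha(X)>0$ on $M$ and $\alpha(\partial_t)>0$ on the tubes $\{r\leq\epsilon\}$. It follows that $\alpha(Z_\gamma)\geq0$, and so $\alpha(Y)\geq\alpha(X)>0$. Thus \eqref{eqReeb} holds: $\alpha\wedge d\alpha$ is positive, and the Reeb vector field of $\alpha$ is $Y/\alpha(Y)$. By Proposition~\ref{propAcceleration}, this vector field is Anosov and $Y/\alpha(Y)\simeq X$. Finally, $Y=X$ outside $U$, so $d\alpha=\iota_XV$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
A positively skewed Anosov flow is transitive. By Theorem~\ref{thmAsaoka}, it is orbit equivalent to a smooth Anosov flow preserving a smooth volume form $V$. We transport the orientation by this equivalence, and choose the sign of $V$ to make it positive. The new flow is again positively skewed, and Theorem~\ref{thmB} applies to it.
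\end{proof}

\end{document}
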